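# Exact spectral fractal dimension of the Fock-space self-energy in the many-body localized phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how $\Delta_t$, the typical imaginary part of the local Fock-space self-energy, scales in a chain of interacting fermions with random onsite energies and bond strengths. The result is a theorem at strong disorder. Its only assumption is limited level attraction, the condition under which many-body localization itself has been proved for such chains. We show that $\Delta_t=\eta\,\mathcal N_F^{D_{1/2}+o(1)}$, where $\eta$ is the broadening, $\mathcal N_F$ is the Fock-space dimension, and $D_{1/2}$ is the order-$1/2$ Rényi dimension of a basis state expanded in eigenstates. The spectral fractal dimension $D_s$ therefore exists, is self-averaging, lies strictly between 0 and 1, and equals $D_{1/2}$. It is strictly larger than the eigenstate dimensions $D_1$ and $D_2$ with which it has been identified.

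## I. Introduction

Strong disorder can prevent an isolated interacting system from thermalizing [1]. In one dimension, this many-body localized (MBL) phase has been constructed under an assumption on small level spacings called limited level attraction (LLA), first by Imbrie [2] and recently in Refs. [3,4].

On Fock space (FS), MBL eigenstates are multifractal [5]. A dynamical probe of this structure is the typical imaginary part $\Delta_t$ of the Feenberg self-energy [6]. Sutradhar *et al.* [7] computed it for $L\le22$ sites, with broadening $\eta$ equal to the mean level spacing. In the MBL regime they found $\Delta_t\propto\mathcal N_F^{-(1-D_s)}$ with $0<D_s<1$, and similar results followed for quasiperiodic chains [8]. On the basis of single-particle results [9], $D_s$ has been identified with the fractal dimension $D_1$ or $D_2$ of the eigenstates [7,8,10]. Does the power law survive as $L\to\infty$, and which dimension does it measure?

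We settle both questions at strong disorder, assuming LLA. The main results are:

1. The power law holds in the thermodynamic limit, with a nonrandom exponent $0<D_s<1$.
2. The exponent is exactly $D_s=D_{1/2}$, and $D_s>D_1\ge D_2$. The bound $D_s\le D_{1/2}$ requires neither LLA nor strong disorder.
3. At the level of exponents, $\Delta_t$ remains linear in $\eta$ far above the level spacing. The saturation in $\eta$ that Ref. [7] invoked to explain the power law does not occur.

The mechanism is as follows. Suppose $\mathcal N$ levels per unit energy have overlap $\theta$ with an FS site. If they are evenly spread, the nearest one contributes $\eta(\mathcal N\theta)^2$ to the self-energy, which is thus governed by the sum of the absolute overlaps. The main work is to prove even spreading for exponentially many levels that depend on only $O(L)$ random numbers.

Sums of absolute amplitudes are familiar from single-particle localization criteria [11], and fractional moments of FS propagators were studied numerically in Ref. [12]. We take the locality of the diagonalizing unitary from Ref. [3]. Our spreading argument is related to the second-moment method for random projections [13] and to covariance reduction by exponential tilting [14].

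## II. Model

We consider

$$
H=\sum_{i=1}^L\epsilon_i(2\hat n_i-1)+g\sum_{i=1}^{L-1}\xi_i\Big[t\,(c_i^\dagger c_{i+1}+\mathrm{h.c.})+V\big(\hat n_i\hat n_{i+1}-\tfrac14\big)\Big]. \tag{1}
$$

Here $\epsilon_i,\xi_i$ are independent and uniform on $[0,1]$, $t\ne0$, and $|t|+|V|\le1$. At fixed particle number this is the chain of Ref. [7] with random bond factors, and $g$ is the inverse disorder strength.

We write $H=\sum_k\lambda_kh_k$, where $\lambda_k$ runs over the random couplings and each $h_k$ is traceless with $\|h_k\|\le1$. The sum of the terms inside an interval $J$ is $H_J$. Supports of operators refer to the equivalent Jordan–Wigner spin chain.

LLA with constants $C_0\ge1\ge\nu>0$ means that, for all intervals $J$ and all $x>0$,

$$
\mathbb P(\text{two eigenvalues of }H_J\text{ are closer than }x)\le C_0^{|J|}x^\nu. \tag{2}
$$

For an occupation-number state $|I\rangle$, let $G_{II}=\langle I|(E+i\eta-H)^{-1}|I\rangle$ and define

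$$
G_{II}^{-1}=E+i\eta-\langle I|H|I\rangle-\Sigma_I,\qquad \Delta_I=-\operatorname{Im}\Sigma_I,\qquad \ln\Delta_t=\langle\ln\Delta_I\rangle .
$$

The average runs over disorder, $I$ and $E$, chosen independently. The site $I$ is uniform on any set of at least $2^L/L^3$ half-filled configurations, such as the whole sector or the middle slice used in Ref. [7]. The energy $E$ is uniform on $[E_0-\frac12,E_0+\frac12]$, with $E_0=o(L)$. We have $\mathcal N_F=2^{L+o(L)}$, and rescaling $H$ by $\sqrt L$ changes no exponent.

With $u_\alpha=\langle\alpha|I\rangle$ for the eigenstates $|\alpha\rangle$, put

$$
A_I=\sum_{|E_\alpha-E_0|\le1}|u_\alpha|,\qquad S_I=-\sum_\alpha|u_\alpha|^2\ln|u_\alpha|^2,
$$

$$
D_{1/2}=\lim_{L\to\infty}\frac{2\ln(1+A_I)}{\ln\mathcal N_F},\qquad D_1=\lim_{L\to\infty}\frac{S_I}{\ln\mathcal N_F}. \tag{3}
$$

The average of $S_I$ over the sector equals the mean participation entropy of its eigenstates. So $D_1$ is the usual information dimension, and it bounds from above the dimension $D_2$ of the typical inverse participation ratio.

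Below, "whp" means with probability tending to one, and $c,C$ are positive constants independent of $L$. An event of superpolynomially small probability for $I$ uniform on all $2^L$ states remains so in our ensemble.

## III. Local perturbation method

The method is to change the disorder in ways that barely affect its distribution. We set

$$
\Lambda=e^{(\ln\ln L)^2},\qquad n=\lfloor\Lambda^5\rfloor,\qquad\delta=L^{-1/10}.
$$

Divide the chain into $2n$ nearly equal segments, and divide every second segment into $m\asymp L/n$ disjoint triples of consecutive bonds. In each of these $n$ segments, choose one triple at random and multiply its two outer bonds by $\delta$. The two sites between the weak bonds form a *dimer*. We call the result the *planted chain*.

In each segment, the likelihood ratio of the couplings is a binomial variable divided by its mean $m\delta^2$. The planted and original laws therefore differ by at most $n(m\delta^2)^{-1/2}=o(1)$ in total variation.

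A *modified chain* is the original chain, or the planted chain with given dimer positions, with any prescribed set of bonds removed.

**Lemma 1.** Assume (2). There is $K_0=K_0(C_0,\nu)$ such that the following holds for $\kappa=100(K_0+10)$ and all sufficiently small $g$. Each modified chain has a unitary $U$ that maps configurations, called *labels*, to eigenstates. It also has radii $R_y\ge10$ with

$$
\mathbb P(R_y>R)\le Ce^{-cR^a}, \tag{4}
$$

where $C,c,a>0$ do not depend on $g$. For every integer $\rho\ge R_y$ and every interval $J\subset[y-10\rho,y+10\rho]$:

(i) If $X$ is supported in $J$, then $UXU^\dagger$ and $U^\dagger XU$ are within $e^{-\kappa\rho}\|X\|$ of operators of norm at most $\|X\|$ supported within distance $\rho$ of $J$.

(ii) Distinct labels that agree outside $J$ have energies at least $e^{-K_0\rho}$ apart.

For a constant $K$ to be fixed later, define

$$
\mu_\alpha=|u_\alpha|e^{-K|E_\alpha-E_0|},\qquad M=\sum_\alpha\mu_\alpha,\qquad Y=\sum_\alpha|u_\alpha|^{1/2}.
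$$

We call $\mu_\alpha$ the *weight* of the level $\alpha$.

**Lemma 2.** Let $H$ and $H'$ differ in one term located at $y$, with $\|H'-H\|\le s\le1$. Suppose both satisfy (i) and (ii) with $R_y\le R$. Then, for any value of $E_0$:

(a) $\ln Y$ and $S_I$ change by at most $CR$, and $\ln M$ changes by at most $CR+C_K$.

(b) Let $r\ge\max(3R,\ln L)$. For each set $\mathcal D$ of levels of $H$ there is a set $\mathcal D'$ of levels of $H'$ with
$$\mu(\mathcal D)\le C_K\big[e^{CR}\mu'(\mathcal D')+e^{-r}M'\big].$$
Each level in $\mathcal D'$ has a partner in $\mathcal D$ whose expectation of every $H_J$ differs from its own by at most $Cr$.

(c) If $s\le e^{-\kappa R}$, the eigenstates can be matched so that $\||\alpha'\rangle-|\alpha\rangle\|\le s^{1/2}$ and
$$|E'_\alpha-E_\alpha-\langle\alpha|H'-H|\alpha\rangle|\le3s^{3/2},\qquad\sum_\alpha|\mu'_\alpha-\mu_\alpha|\le C_Ks^{1/5}M.$$
Also $|S'_I-S_I|\le Cs^{1/5}$.

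The next lemma says that few levels respond to the disorder in the same way.

**Lemma 3.** In the setting of Lemma 1, let $v_\alpha=(2L-1)^{-1/2}(\langle\alpha|h_k|\alpha\rangle)_k$ for the original chain. For each $\varepsilon>0$ there is $c_0>0$ such that, for large $L$ and with probability at least $1-\varepsilon$, every ball of radius $c_0$ contains at most $e^{\varepsilon L}$ of the $v_\alpha$.

Levels with diverse responses are spread out by a Gaussian perturbation.

**Lemma 4.** Let finitely many indices $\alpha$ carry weights of total $P$, numbers $|x_\alpha|\le1$ and vectors $|v_\alpha|\le1$. Let $0<r\le1\le Q$, and suppose the $v_\alpha$ in any ball of radius $c_0$ carry weight at most $re^{-3Q}P$. For a standard Gaussian vector $\zeta$, the indices with $|x_\alpha+\zeta\cdot v_\alpha|\le r$ then carry weight at least $re^{-3Q}P$, except with probability $CQ^{-c}$. The constants depend only on $c_0$.

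The lemmas are proved in Appendices A–C.

## IV. Multifractality and scaling of the Feenberg self-energy

**Theorem 1.** For any Hamiltonian with $\|H\|=O(L)$, any $I$, and $e^{-O(L)}\le\eta\le1$, the average over $E$ obeys

$$
\langle\ln\Delta_I\rangle_E\le\ln\eta+2\ln(1+A_I)+O(\ln L).
$$

This covers the model of Ref. [7] at every disorder strength.

**Theorem 2.** Given $C_0,\nu$ and $z_0\in(0,1)$, there is $g_0>0$ with the following property. Suppose $0<g<g_0$ and the chain (1) satisfies (2). Then the limits (3) exist in probability, are nonrandom, and satisfy

$$
0\le D_1<D_{1/2}\le z_0 .
$$

For every $z\ge z_0$ and $\eta=\mathcal N_F^{-z+o(1)}$,

$$
\frac{\ln\Delta_I}{\ln\mathcal N_F}\longrightarrow D_{1/2}-z \tag{5}
$$

in probability and in mean. In particular, when $\eta$ is the mean level spacing,

$$
\Delta_t=\mathcal N_F^{-(1-D_s)+o(1)},\qquad D_s=D_{1/2}.
$$

**Upper bound.** We use the identity

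$$
\frac{\Delta_I+\eta}{\eta}=\frac1{|G_{II}|^2}\sum_\alpha\frac{|u_\alpha|^2}{(E-E_\alpha)^2+\eta^2}. \tag{6}
$$

Both $G_{II}$ and $\Sigma_I$ are Stieltjes transforms of positive measures on $[-\|H\|,\|H\|]$. Their masses are $1$ and the energy variance $\mathrm{Var}_I$ of $|I\rangle$. A transform of mass $P$ exceeds $T$ in modulus on a set of energies of length at most $CP/T$ [15]. Hence $\ln|G_{II}|=O(\ln L)$, both whp and in mean.

The square root of the sum in (6) is at most

$$
2+\sum_{|E_\alpha-E_0|\le1}\frac{|u_\alpha|}{|E-E_\alpha+i\eta|},
$$

whose mean over $E$ is at most $2+CLA_I$. Jensen's inequality proves Theorem 1. Markov's inequality also gives, whp,

$$
\Delta_I+\eta\le L^C\eta\,(1+A_I)^2. \tag{7}
$$

The rest of this section proves Theorem 2. Constants may now depend on $g,t,K$ unless stated otherwise.

**Thermodynamic limit.** First take $E_0=0$ and $I$ uniform on all $2^L$ states. Across a removed bond, $\ln Y$ and $S_I$ are additive and $\ln M$ is superadditive. By Lemma 2(a) and (4), removing a bond changes each of them by $O(1)$ in mean absolute value. All three are $O(L)$, so their means per site converge by Fekete's lemma.

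Cutting the chain into long independent blocks and applying the law of large numbers shows that $\ln Y/L$ and $S_I/L$ converge in probability. For $\ln M/L$ it excludes downward deviations, and convergence of the mean then excludes upward ones. Write $f=\lim\ln M/L$.

Shifting $E_0$ by $o(L)$ changes $\ln M$ by $o(L)$. Whp, $R_y\le\Lambda$ for all $y$ and all chains with at most two bonds removed. On this event, cutting out one site shows that changing its occupation in $I$ changes each of the three quantities by $O(\Lambda)$. McDiarmid's inequality therefore gives the same limits in our ensemble of $I$.

For blocks of length $b$ we have $\lim\ln Y/L\le(\langle\ln Y_b\rangle+C)/b$, with $C$ independent of $g$. At fixed $b$, $Y_b$ is bounded and tends to 1 almost surely as $g\to0$. We can thus choose $g_0$ so that, whp,

$$
M\le Y\le2^{z_0L/2}. \tag{8}
$$

Appendix D shows that $2f>D_1\ln2$. In particular, $M\ge1$ whp.

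**Concentration of the weight near $E_0$.** We claim that for large enough $K$, whp,

$$
\mu\{\alpha:|E_\alpha-E_0|>\Lambda^2\}\le M/L. \tag{9}
$$

Partition the chain into blocks of length between $\ell=\Lambda^{3/2}$ and $2\ell$. The variance of $H_J$ in $|I\rangle$ is the sum of $g^2t^2\xi_i^2$ over bonds with unequal occupations. By Hoeffding's inequality, whp every block has mean energy $o(\ell)$ and variance at least $c\ell$.

For a product state, $\ln\langle I|e^{\chi H_J}|I\rangle$ is analytic and $O(\ell)$ in a disc of complex $\chi$ whose radius is independent of $\ell$ [16]. It is therefore at least $c\chi^2\ell$ for small fixed real $\chi$. Since $\|H_J\|\le4\ell$ and there are at most $4^\ell$ levels, each block has an eigenstate below $-c_1\ell$ and one above $c_1\ell$, both with overlap at least $e^{-C_1\ell}$. Here $c_1,C_1$ are independent of $K$.

Suppose the levels above $E_0+\Lambda^2$ have weight greater than $M/2L$. For each of them, some block has $\langle H_J\rangle\ge-o(\ell)$, because $E_0=o(L)$. A single block $J$ serves for levels of total weight at least $M/L^3$.

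Remove the bonds bounding $J$, each time applying Lemma 2(b) with $r$ a sufficiently large multiple of $\Lambda$. We obtain product eigenstates of total weight at least $e^{-C\Lambda}M$. Their total energies exceed $E_0+\Lambda^2/2$, and their energies in $J$ are at least $-o(\ell)$.

In each of them, replace the factor on $J$ by the low-energy eigenstate found above. This map is at most $4^\ell$-to-one and multiplies amplitudes by at least $e^{-C_1\ell}$. It lowers energies by between $c_1\ell/2$ and $8\ell$, so they remain above $E_0$. The cut chain thus has

$$
M'\ge M\exp\big[(Kc_1/2-C_1-\ln4)\ell-C\Lambda\big].
$$

For large $K$ this contradicts $M'\le e^{C\Lambda}M$. The levels below $E_0-\Lambda^2$ are treated in the same way. This proves (9) and fixes $K$.

**Spreading at polynomial resolution.** Pass to the planted chain, where (8) and (9) still hold whp. Remove the $2n$ weak bonds one at a time. By (4), whp all the radii involved are below $\sqrt{\ln L}$. Lemma 2(c) then matches the levels with those of the cut chain. Energies change by $O(n\delta)$, and the weights $\mu^0$ of the cut chain satisfy

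$$
\|\mu-\mu^0\|_1\le Cn\delta^{1/5}M. \tag{10}
$$

Call dimer $j$ *active* if it holds one particle in $I$, its middle bond has $\xi\ge\frac12$, and the difference $e_j$ of its two fields lies in $[\frac14,\frac12]$. Whp at least $cn$ dimers are active. Up to a constant, their one-particle energies are $\pm\omega_j$, with $\omega_j=(e_j^2+g^2t^2\xi^2)^{1/2}$. Their absolute overlaps with $I$ satisfy $u_j(\pm)\ge c$.

Let $b$ label the eigenstates of the remainder, with energies $E_b$ that include these constants. Then

$$
\mu^0_{b,\sigma}=|u_b|\prod_ju_j(\sigma_j)\;e^{-K|\Omega-\Omega_b|},\qquad\Omega=\sum_j\sigma_j\omega_j,\qquad\Omega_b=E_0-E_b .
$$

For $|\chi|\le K$, let $P_\chi$ be the product law $Z_\chi^{-1}e^{\chi\Omega}\prod_ju_j(\sigma_j)$. Each sign has probability in $[c,1-c]$. The characteristic function of $\Omega$ at frequency $\varphi$ is therefore bounded by $\exp[-c\sum_j\sin^2(\varphi\omega_j)]$.

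The $\omega_j$ are independent with a common density. Hoeffding's inequality on a grid of frequencies shows that, whp, this bound is at most $\exp[-cn\min(\varphi^2,1)]$ for all $|\varphi|\le L$. The usual Fourier proof of the local central limit theorem then applies at resolution $s_0=L^{-1/20}$. Thus an interval of length $s_0$ within unit distance of the mean has $P_\chi$-probability at least $cs_0/\sqrt n$.

There are now two cases for $b$.

- Suppose $\Omega_b$ is the mean of $\Omega$ under some $P_\chi$ with $|\chi|\le K$. The total weight of $b$ is at most $|u_b|Z_\chi e^{-\chi\Omega_b}$. By the local limit theorem, a fraction at least $cs_0/\sqrt n$ of it lies within $s_0/2$ of $E$.
- Otherwise $\Omega_b$ lies above the $P_K$-mean, say. The total weight of $b$ is then at least $|u_b|Z_Ke^{-K\Omega_b}P_K(\Omega\le\Omega_b)$, and the last factor is at least $1/3$. By the Berry–Esseen theorem, only a fraction $C\Lambda^2/\sqrt n=o(1)$ of it lies within $\Lambda^2+1$ of $E_0$.

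By (9) and (10), the second case accounts for weight $o(M)$. Since $n\delta\ll s_0$, the energies of the connected chain satisfy

$$
\mu^0\{\alpha:|E_\alpha-E|\le s_0\}\ge cs_0M/\sqrt n. \tag{11}
$$

**Refining the resolution.** Suppose a set of levels lies within $s$ of $E$. Choose $d$ couplings and add $s\zeta_k/\sqrt d$ to them one at a time, using a fresh standard Gaussian vector $\zeta$. Except with probability $2de^{-d/2}$, every increment is at most $s$. Whenever Lemma 2(c) applies to each change,

$$
\frac{E'_\alpha-E}{s}=\frac{E_\alpha-E}{s}+\zeta\cdot v_\alpha+O(d^2s^{1/2}),\qquad v_\alpha=d^{-1/2}(\langle\alpha|h_k|\alpha\rangle)_k .
$$

The error will always be $o(s^{1/4})$. Attach fixed weights to the levels and carry them along under the matching. For any $s'\in[s^{5/4},s]$, Lemma 4 with $r=s'/2s$ places a fraction $(s'/2s)e^{-3Q}$ of the carried weight within $s'$ of $E$, provided its ball condition holds. We apply this along the sequence $s_{j+1}=s_j^{5/4}$.

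The increments are independent of $E$ and $I$. They change the law of the couplings, in total variation, by at most their expected total size.

At the end we must compare carried and actual weights. Suppose these differ by $\Xi$ in $\ell^1$ norm. The Hardy–Littlewood maximal inequality shows that, except with probability $C/T$ over $E$,

$$
\text{the discrepancy within distance }s\text{ of }E\text{ is at most }T\,\Xi\,s\quad\text{for all }s. \tag{12}
$$

*First stage.* Perturb one field on each dimer, so that $d=n$. Carry the weights $\mu^0$, take $Q=\sqrt{\ln L}$, and stop at the first scale $s_*\le e^{-\Lambda^2}$. This takes $O((\ln\ln L)^2)$ steps. By (4), whp all the radii needed are below $\sqrt{\ln L}$, so Lemma 2(c) applies throughout.

At an active dimer, $\sqrt n\,v_\alpha$ has component $\sigma_je_j/\omega_j+o(1)$, and $e_j/\omega_j\ge\frac12$. Levels in one ball of radius $c_0$ therefore differ in at most $5c_0^2n$ signs. Flipping one sign changes $\mu^0$ by a bounded factor, so each sign pattern has weight at most $e^{-cn}M$. For small $c_0$, every ball consequently has weight at most $e^{-c'n}M$. Since $n\gg\Lambda^2$, the ball condition holds at every step.

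The failure probabilities sum to $o(1)$, and the factors $e^{-3Q}/2$ multiply to $L^{-o(1)}$. Lemma 2(c) and (10) give $\Xi\le L^{-1/101}M$. Starting from (11), and using (12) with $T=L^{1/200}$, we find that the actual weights satisfy, whp,

$$
\mu\{\alpha:|E_\alpha-E|\le s_*\}\ge s_*ML^{-o(1)}. \tag{13}
$$

*Second stage.* Levels with $\mu_\alpha<8^{-L}$ are negligible in (13). The others fall into $O(L)$ dyadic classes. One class, with $\mu_\alpha\in[\theta,2\theta)$, has weight at least $s_*M/L^2$ in the window. Its contribution to $Y$ is at least $s_*M/(2L^2\sqrt\theta)$. From (8) and $M\ge1$ we obtain

$$
\theta/M\ge2^{-z_0L}e^{-o(L)}\ge\eta\,e^{-o(L)}. \tag{14}
$$

Fix $\varepsilon>0$ and set $s_f=\min(s_*,\theta e^{2\varepsilon L}/M)$. Perturb all $2L-1$ couplings, continuing the deterministic sequence $s_j$ until it falls below $4^{-L}$. This takes $O(\ln L)$ steps. Carry the weights from the start of this stage, and take $Q=\Lambda$.

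At that point the law of the couplings is within $o(1)$ of the uniform law. We may therefore use the uniform law to bound the probability that any exceptional event occurs. Whp all the radii needed are below $\Lambda$. The conclusion of Lemma 3 holds with probability $1-\varepsilon-o(1)$. It persists with radius $c_0/2$, because the $v_\alpha$ move by $o(1)$.

Within the chosen class, a ball thus has weight at most $2\theta e^{\varepsilon L}$. Inductively, the weight retained at scale $s'$ is at least $s'Me^{-C\Lambda\ln L}$. Hence the ball condition holds in all steps needed to reach $s_f$, with $s'=s_f$ in the last of them. The failure probabilities total $O(\Lambda^{-c}\ln L)=o(1)$.

The remaining steps move each level by $O(Ls_f)$. At the end, carried weight at least $s_fMe^{-C\Lambda\ln L}$ from the chosen class lies within $L^2s_f$ of $E$.

In this stage $\Xi\le e^{-\Lambda^2/6}M$, so the discrepancy (12) with $T=L$ is much smaller than this weight. Some level therefore has

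$$
|u_\alpha|\ge\theta/2,\qquad|E_\alpha-E|\le L^2s_f .
$$

By (14), this single level contributes at least $M^2e^{-5\varepsilon L}$ to the sum in (6).

**Completion of the proof.** Over both stages, $M$ changes by a factor $1+o(1)$. The final couplings are independent of $(I,E)$, and their law is within $o(1)$ of the original one. The last estimate therefore holds for the original chain with probability $1-\varepsilon-o(1)$. Since $\varepsilon$ is arbitrary, combining it with (7) gives, in probability,

$$
M^2e^{-o(L)}\le\frac{\Delta_I+\eta}{\eta}\le L^C(1+A_I)^2\le L^C(1+e^KM)^2 .
$$

As $f>0$, it follows that $D_{1/2}=2f/\ln2$ and that (5) holds in probability. The bounds on $D_{1/2}$ come from (8) and Appendix D.

Finally, $\eta\,\mathrm{Var}_I/(CL^2)\le\Delta_I\le\mathrm{Var}_I/\eta$. At half filling, $g^2t^2\xi_i^2\le\mathrm{Var}_I\le L$ for a bond $i$ determined by $I$. Thus $\ln\Delta_I/L$ is uniformly integrable, and (5) also holds in mean. ∎

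## V. Conclusion

Under LLA, the power law found numerically on the MBL side in Ref. [7] holds at strong disorder in the thermodynamic limit. Its exponent is the order-$1/2$ dimension, which is strictly larger than the information dimension. A numerical test should therefore compare $\Delta_I/\eta$ with $A_I^2$ rather than with an inverse participation ratio.

Theorem 2 is conditional on LLA, which remains unproved for this model. It uses bond disorder and an energy drawn from a window of unit width. We have not proved the jump of $D_s$ at the transition or the critical scaling proposed in Ref. [7]. Whether $D_s=D_{1/2}$ persists up to the transition is open.

## Appendix A: Locality and local gaps

Here we prove Lemma 1.

**LLA for modified chains.** First remove bonds from a chain that satisfies (2). Two distinct product eigenstates of $H_J$ differ on some piece. Fix the couplings of the other pieces.

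The largest coupling of the chosen piece has density at most $2|J|$ and is independent of the coupling ratios. Level differences of the piece are proportional to it. By (2), the coefficient has modulus at least $\sqrt x$ except with probability $C_0^{|J|}x^{\nu/2}$. The two total energies are thus closer than $x$ with probability at most $C_0^{|J|}x^{\nu/2}+4|J|\sqrt x$. Summing over at most $4^{|J|}$ pairs gives LLA with exponent $\nu/2$.

Next consider the planted chain. If $J$ contains at most two weak bonds, the probability in (2) is at most

$$
\min\big\{\delta^{-2}C_0^{|J|}x^\nu,\;C^{|J|}(x+4\delta)^{\nu/2}\big\}.
$$

The first bound compares densities, and the second compares with the cut chain. Using the first for $x\le\delta^{4/\nu}$ and the second otherwise gives LLA uniformly in $\delta$.

If $J$ contains more weak bonds, then $|J|\ge L/3n$, and the density ratio is at most $\delta^{-2n}\le2^{|J|}$. Removing bonds once more, all modified chains satisfy LLA with common constants $C_2,\nu_2$ that depend only on $C_0,\nu$.

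**Locality.** We use Theorem 1 and Corollary 1 of Ref. [3]. They concern $\sum_xh_xZ_x+\sum_B\gamma^{|B|}\xi_BW_B$, where $B$ runs over intervals, $h_x,\xi_B$ are independent and uniform on $[0,1]$, and the deterministic operators $W_B$ are supported in $B$ with norm at most one. This includes our chains, with $g=\gamma^2$.

Under LLA and for small $\gamma$, they provide a diagonalizing unitary $U$ and a random set $\mathcal R$ with the following properties. The constants depend only on those of LLA.

- $\mathbb P(|B\cap\mathcal R|\ge|B|/2)\le\gamma^{c|B|^a}$.
- If $X$ is supported in $J$, both $UXU^\dagger$ and $U^\dagger XU$ are sums of operators $X_B$ supported in intervals $B\supset J$, with $\sum_B\gamma^{-c|B\setminus(J\cup\mathcal R)|}\|X_B\|\le C\|X\|$.
- $U^\dagger HU$ is a sum of diagonal terms. They are supported on single sites, on components of $\mathcal R$, or on intervals $B\not\subset\mathcal R$. Terms $D_B$ of the last kind obey $\sum_{B\ni x}\gamma^{-c|B|}\|D_B\|\le C$.

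Suppose each of the two collars of $\rho$ sites next to $J$ is less than half covered by $\mathcal R$. A collar cut off by a chain end can be ignored. Any term that reaches from $J$ beyond a collar contains that collar. For small $g$ this gives (i), with the normalized partial trace as approximant. It also shows that the energy cost of changing labels in $J$ varies by at most $e^{-\kappa\rho}$ when labels beyond the collars are changed.

**Local gaps.** Let distinct labels $\alpha,\beta$ agree outside $J$, and let $\omega=E_\alpha-E_\beta$. Enlarge $J$ on each side by $\rho$, $2\rho$ and $2\rho+1$ sites to obtain $J_1,J_2,J_3$. Define

$$
F=U\big(|\alpha_{J_1}\rangle\langle\beta_{J_1}|\otimes1\big)U^\dagger,
$$

where the kets are configurations on $J_1$. Then $\|F\|=1$ and $F^2=0$. When the collar condition holds for $J$ and $J_1$, we have $\|[H,F]-\omega F\|\le e^{-\kappa\rho}$, and $F$ is within $e^{-\kappa\rho}$ of an operator $F_2$ on $J_2$.

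Take the normalized partial trace of $[H,F]$ over the complement of $J_3$. Terms of $H$ outside $J_3$ drop out, which gives

$$
\|[H_{J_3},F_2]\|\le|\omega|+C\rho e^{-\kappa\rho}.
$$

We have $|J_3|\le27\rho$. Except with probability $e^{-27\rho}$, all gaps of $H_{J_3}$ are at least $\Gamma=(eC_2)^{-27\rho/\nu_2}$. Then $F_2$ is within $2^{27\rho}(|\omega|+C\rho e^{-\kappa\rho})/\Gamma$ of an operator $N$ that is diagonal in the eigenbasis of $H_{J_3}$.

Since $\|N^2\|=\|N\|^2$ while $F^2=0$, we must have $\|N-F\|\ge1/5$. This forces $|\omega|\ge e^{-K_0\rho}$, with $K_0$ depending only on $C_2,\nu_2$. A union bound over $\rho\ge R$ and the $O(\rho^2)$ intervals involved gives (4). ∎

## Appendix B: Overlaps under a local perturbation

Here we prove Lemma 2. Fix a level $\alpha$ of $H$. Let $P_x$ project onto the levels whose label at $x$ agrees with that of $\alpha$.

For $|x-y|\ge3R$, put $\rho=\lfloor|x-y|/3\rfloor$. By (i), $\|[H',P_x]\|=\|[H'-H,P_x]\|\le2e^{-\kappa\rho}$. Applying (i) twice shows that $U'^\dagger P_xU'$ is within $2e^{-\kappa\rho}$ of an operator on $[x-2\rho,x+2\rho]$.

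The part of $U'^\dagger P_xU'$ that changes labels outside this interval has norm at most $4e^{-\kappa\rho}$. Each row has at most $2^{4\rho+1}$ other off-diagonal entries, and by (ii) each is at most $2e^{(K_0-\kappa)\rho}$. Rounding the diagonal gives a spectral projector $P'_x$ of $H'$ with

$$
\|P_x-P'_x\|\le e^{-0.9\kappa\rho}. \tag{B1}
$$

For $r\ge3R$, let $P$ and $P'$ be the products of these projectors over $|x-y|\ge r$. Then $\|P-P'\|\le e^{-\kappa r/4}$, so they have equal rank, at most $4^r$. Thus $|\alpha\rangle$ has norm at most $e^{-\kappa r/4}$ outside the set $\mathcal S_r(\alpha)$ of levels that span $P'$. The same holds with $H$ and $H'$ exchanged.

Put $O_{\alpha\beta}=\langle\alpha|\beta'\rangle$. Summing over successive values of $r$ gives, in each row or column and for any $w>0$,

$$
\sum_{|O_{\alpha\beta}|\le w}|O_{\alpha\beta}|^{1/2}\le4^r\big(w^{1/2}+8e^{-\kappa r/8}\big). \tag{B2}
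$$

For chains with bounded finite-range terms that differ locally, Araki's estimate gives $\|e^{\chi H}e^{-\chi H'}\|\le C(\chi)$, uniformly in the length [17]. Taking $\chi=\pm2K$ yields

$$
|O_{\alpha\beta}|e^{K|E_\alpha-E'_\beta|}\le C_K|O_{\alpha\beta}|^{1/2}. \tag{B3}
$$

**Part (a).** Insert (B2), with $w=1$ and $r=3R$, and (B3) into $u_\alpha=\sum_\beta O_{\alpha\beta}u'_\beta$. This proves the claims for $Y$ and $M$. If the absolute row and column sums of $O$ are at most $T$, Riesz–Thorin interpolation gives $\|Ou'\|_p\le T^{2/p-1}\|u'\|_p$ for $1\le p\le2$. Differentiating at $p=2$, and using symmetry, gives $|S_I-S'_I|\le2\ln T$.

**Part (b).** Take $\mathcal D'=\bigcup_{\alpha\in\mathcal D}\mathcal S_r(\alpha)$. For $\beta\notin\mathcal D'$ use (B2) with $w=e^{-\kappa r/4}$, which gives the weight inequality.

By (i), a term $h_k$ at distance $d\ge2r$ from $y$ has $Ph_kP$ within $e^{-\kappa\lfloor d/3\rfloor}$ of a multiple of $P$. Hence $PH_JP$ is within $Cr$ of a multiple of $P$. The same holds for $P'$ with the same multiple, because $Le^{-\kappa r/4}\le1$.

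**Part (c).** Put $\rho=\lfloor\kappa^{-1}\ln(1/s)\rfloor\ge R$, so that $s\le e^{-\kappa\rho}\le s^{0.9}$. Since $\|[H',P_x]\|\le2s$, (B1) also holds with this $\rho$ for $|x-y|<3\rho$. The products over all $x$ then differ by at most $2e^{-3\kappa\rho/4}$ and have rank one. This gives the matching.

The energy estimate follows from $(E'_\alpha-E_\alpha)\langle\alpha'|\alpha\rangle=\langle\alpha'|H'-H|\alpha\rangle$. With $w=s^{1/2}$ and $r=3\rho$, the right side of (B2) is at most $s^{1/5}$. The remaining claims follow as in part (a). ∎

## Appendix C: Level responses and Gaussian spreading

**Proof of Lemma 3.** Write $e_J(\alpha)=\langle\alpha|H_J|\alpha\rangle$. Call an interval $J$ of length $\ell$ *good* if $R_y\le\ell/20$ at its centre. Suppose $J$ is good, the labels $\alpha,\beta$ agree within distance $\ell/10$ of both its endpoints, and $|e_J(\alpha)-e_J(\beta)|\le e^{-K_0\ell}/2$. We claim that they agree throughout $J$.

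Let $\tilde\alpha$ equal $\beta$ on $J$ and $\alpha$ elsewhere. By (i), up to errors $C\ell e^{-\kappa\ell/20}$, we have $e_J(\tilde\alpha)=e_J(\beta)$, and $H-H_J$ has the same mean in $\tilde\alpha$ and $\alpha$. For the latter statement, (i) is applied to each term separately. Thus $|E_{\tilde\alpha}-E_\alpha|<e^{-K_0\ell}$, and (ii) forces $\tilde\alpha=\alpha$.

Now tile the chain with intervals of length $\ell_*=5^m\ell_0$, which form generation 0. Generation $j+1$ consists of intervals five times shorter, centred on the endpoints of those in generation $j$. Intervals within a generation are disjoint. Generation $m$ covers at most $(2/5)^mL+O(1)$ sites, and there are $O(L/\ell_0)$ intervals in all.

Fix a ball and a reference level $\alpha$ in it. Any level $\beta$ in the ball satisfies $\sum_k|\langle h_k\rangle_\beta-\langle h_k\rangle_\alpha|\le4c_0L$. At most $16mc_0Le^{K_0\ell_*}$ intervals of generations below $m$ therefore have $|e_J(\beta)-e_J(\alpha)|>e^{-K_0\ell_*}/4$.

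Record the list of these exceptional intervals. Also record the label $\beta$ on them, on the intervals that are not good, on generation $m$, and within $2\ell_*$ of the chain ends. Applying the claim from the smallest intervals upward shows that this record determines $\beta$.

Choose $m$ large, then $\ell_0$ large, then $c_0$ small. By (4) and Markov's inequality, the number of possible records is at most $e^{\varepsilon L}$ with probability at least $1-\varepsilon$. ∎

**Proof of Lemma 4.** We may take $Q$ large and normalize the weights $p_\alpha$ to sum to one. Maximize

$$
\ln\sum_\alpha p_\alpha e^{b\cdot v_\alpha}-\frac{|b|^2}{2Q}
$$

over vectors $b$. At the maximum, the law $\tilde p_\alpha\propto p_\alpha e^{b\cdot v_\alpha}$ has mean $\bar v=b/Q$ and covariance at most $Q^{-1}$ times the identity. In particular $\tilde p\le e^{2Q}p$.

Let $w_\alpha$ be the part of $v_\alpha$ orthogonal to the direction of $\bar v$, taking any direction if $\bar v=0$. Discard the indices whose parallel component differs from $|\bar v|$ by more than $c_0/2$, and those with $|w_\alpha|<c_0/2$. By Chebyshev's inequality and the ball condition, at least half of $\tilde p$ remains.

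Condition on the parallel component of $\zeta$. It has modulus at most $\varepsilon\sqrt{\ln Q}$ except with probability $2Q^{-\varepsilon^2/2}$. Each remaining index then lands in $[-r,r]$ with a probability $\pi_\alpha$ between $crQ^{-C\varepsilon^2}$ and $Cr$. Let $X$ be the $\tilde p$-weight that lands there.

Under $\tilde p\otimes\tilde p$, the mean of $(w_\alpha\cdot w_\beta)^2$ is at most $1/Q$. To bound the variance of $X$, divide the pairs into three kinds.

1. Pairs with correlation at most $Q^{-1/4}$ in modulus. The bivariate Gaussian density gives joint probability at most $(1+CQ^{-1/4}\ln Q)\pi_\alpha\pi_\beta$.
2. Other pairs for which $w_\beta$ is at least $c_0/4$ from the line through $w_\alpha$. They have total weight at most $CQ^{-1/2}$ and joint probability at most $Cr^2$.
3. The remaining pairs. For fixed $\alpha$, their $v_\beta$ lie in a bounded number of balls of radius $c_0$. They have total weight at most $Cre^{-Q}$ and joint probability at most $Cr$.

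Thus $\operatorname{Var}X\le Cr^2Q^{-1/5}$. For small fixed $\varepsilon$, Chebyshev's inequality gives $X\ge r/Q$ except with probability $CQ^{-c}$. The corresponding $p$-weight is at least $e^{-2Q}r/Q\ge re^{-3Q}$. ∎

## Appendix D: Strict inequality between the dimensions

We show that $2f>D_1\ln2$. Take $I$ uniform on all $2^L$ states, and write $M(E_*)$ for $M$ with $E_0$ replaced by a random energy $E_*$. Cutting a long chain into independent blocks of length $L$ and using Lemma 2(a) gives

$$
fL\ge\langle\ln M(E_*)\rangle-K|\langle E_*\rangle|-C,\qquad LD_1\ln2\le\langle S_I\rangle+C. \tag{D1}
$$

It suffices to find $E_*$ with $\langle2\ln M(E_*)-S_I\rangle\ge cn$ and $\langle E_*\rangle=o(n)$.

First let $E_*=E_\alpha$ with probability $|u_\alpha|^2$, so that its mean is $\langle I|H|I\rangle$. Divide the spectrum into $O(L)$ unit bins with probabilities $p_j$. If $E_*$ lies in bin $j$, Jensen's inequality gives

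$$
M(E_*)\ge e^{-K}p_j\exp\Big(-\frac1{2p_j}\sum_{\alpha\in j}|u_\alpha|^2\ln|u_\alpha|^2\Big).
$$

Hence, in every sample,

$$
\langle2\ln M(E_*)\rangle_{E_*}\ge S_I-C\ln L. \tag{D2}
$$

The original chain can be coupled to the planted one so that they agree whp. Whp, removing the weak bonds then changes $S_I$ and every $\ln M(E_*)$ by $o(1)$, and leaves at least $cn$ active dimers. In that case take $E_*=E_b$ with probability $|u_b|^2$. Apply (D2) to the remainder of the cut chain.

By Jensen's inequality, the active dimers add at least

$$
\sum_j\Big\{2\ln[u_j(+)+u_j(-)]+\sum_\pm u_j(\pm)^2\ln u_j(\pm)^2\Big\}-2K\langle|\Omega|\rangle_{P_0} \tag{D3}
$$

to $2\ln M-S_I$. Each summand is the order-$1/2$ Rényi entropy minus the Shannon entropy of a two-point law. Its probabilities are bounded away from $0$, $\frac12$ and $1$, so the summand is at least a positive constant.

Moving the particle to the other site of a dimer exchanges $u_j(+)$ and $u_j(-)$, and these choices are independent and unbiased. Whp, therefore, $\langle|\Omega|\rangle_{P_0}=o(n)$, and the mean of $E_*$ differs from $\langle I|H|I\rangle$ by $o(n)$. So (D3) is at least $cn$ whp.

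On the exceptional event, use the first choice of $E_*$ and (D2). Since $\langle I|H|I\rangle$ averages to zero and $n\gg\ln L$, the resulting $E_*$ has both required properties. For large $L$, (D1) gives $2f>D_1\ln2$. ∎
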